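\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem*{exm}{Example}
\newtheorem*{rmk}{Remark}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SP}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hilb}{\mathrm{Hilb}}

\begin{document}

\title{Holonomy of four-folds fibred by abelian surfaces:\\ a short
proof\footnote{2020 {\em Mathematics Subject Classification.\/} 14J35;
14D06, 14J32, 53C26.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sawon showed that exactly five of the six holonomy classes of four-folds
with trivial canonical bundle contain abelian surface fibrations over
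$\P^2$. We give a short proof which does not involve the higher direct
images of the fibration. We also recover his classification of fibrations
by genus two Jacobians from a calculation on a line.
\end{abstract}

\section{Introduction}

A compact K\"ahler four-fold with trivial canonical bundle carries a
Ricci-flat metric, and there are six possibilities for its restricted
holonomy group, which we simply call the holonomy. Fibrations by abelian
surfaces over $\P^2$ are best known in holonomy $\SP(2)$, where they are
Lagrangian. Sawon~\cite{sawon} determined all the classes in which they
occur. We prove his theorem in the following form.

\begin{thm}\label{main}
\begin{enumerate}
\item Each of the groups $\{1\}$, $\SU(2)$, $\SU(3)$, $\SU(4)$, $\SP(2)$
  is the holonomy of a projective four-fold with trivial canonical bundle
  which has a flat fibration by abelian surfaces over $\P^2$. The
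  fibration can be chosen to have a section for the last three groups,
  but not for the first two.
\item No compact K\"ahler four-fold with trivial canonical bundle and
  holonomy $\SU(2)\times\SU(2)$ is fibred by abelian surfaces over $\P^2$.
\end{enumerate}
\end{thm}

The clause about sections is a necessary correction. The standing
assumptions of~\cite{sawon} (we refer to the 2009 arXiv version) include
flatness and a section, but by Lemma~\ref{section} below neither the
examples given there nor any others have a section when the holonomy is
$\{1\}$ or $\SU(2)$. In part two we need neither assumption.

The original proof studies the bundle $R^1\pi_*\O_X$ of a fibration
$\pi:X\to\P^2$. It excludes a product of K3 surfaces using Koll\'ar's
theorems on direct images, Matsushita's Hodge-theoretic bound on $c_1$,
and Riemann-Roch. It excludes quotients of such a product by a separate
case analysis on Enriques surfaces, and this result is used in turn to
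identify the $\SU(4)$ example. Here both exclusions follow from a single
argument, based on the fact that a morphism from $\P^2$ is constant or
finite, and the $\SU(4)$ example is identified by the normal bundle of its
section. Part two is Proposition~\ref{none} in Section~4. Part one
consists of Lemma~\ref{section} and the examples of Sections~3, 5, and~6.

The analysis of $R^1\pi_*\O_X$ is also the basis of the second theorem
of~\cite{sawon}. In Section~7, which is not needed for
Theorem~\ref{main}, we show that it can be avoided there too.

\begin{thm}\label{jac}
Let $\mathcal{C}\to\P^2$ be a flat projective family of integral curves of
arithmetic genus two, with $\mathcal{C}$ smooth. Suppose that its
compactified relative Jacobian $X$ is smooth with trivial canonical
bundle. Then $X$ is simply connected, and either
\begin{enumerate}
\item it has holonomy $\SU(4)$ and lies in a connected family with $75$
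  parameters, or
\item it has holonomy $\SP(2)$ and lies in a connected family with $19$
  parameters.
\end{enumerate}
\end{thm}

The `mild degenerations' hypothesis of~\cite{sawon} includes our
conditions on $\mathcal{C}$, and it implies that $X$ is smooth by
Theorem~2 of Markushevich~\cite{markushevich}.

Several ingredients are borrowed. The bound on the covering degree in
Section~2 and the diagonal form of the covering involution in Section~4
are from~\cite{sawon}. So are the examples, except that we replace a group
of order eight by $\mathfrak{S}_3$ and specialize the Weierstrass
equations; the one in Section~6 is standard, and is studied further by
Kamenova~\cite{kamenova}. Splitting a semi-ample class along simply
connected factors is a familiar device, used for instance
in~\cite{bakker}. The double covers in Section~7, and their relation to K3
surfaces, are due to Markushevich~\cite{markushevich}, and we follow the
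account in~\cite{sawon}. What we add is the factorization argument in
Proposition~\ref{none}, the use of Lemma~\ref{section} to detect the
holonomy, and Lemma~\ref{uniform}.

\section{Four-folds with trivial canonical bundles}

\subsection{The six classes}

\begin{dfn}
We write $X$ for a compact K\"ahler four-fold with $K_X\cong\O_X$. A {\em
fibration by abelian surfaces\/} is a surjective holomorphic map
$\pi:X\to\P^2$ whose fibres are connected and whose generic fibre is an
abelian surface.
\end{dfn}

Since $X$ and $\P^2$ are smooth, $\pi$ is flat as soon as all of its
fibres have dimension two.

By the Beauville-Bogomolov decomposition theorem~\cite{beauville}, there
is a finite unramified cover $q:\tilde{X}\to X$ of one of the following
types, and the type determines the holonomy. Here $T_n$ is a complex torus
of dimension $n$, the surfaces $S$, $S_1$, $S_2$ are K3, and the
Calabi-Yau and symplectic manifolds are simply connected.
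\begin{center}
\begin{tabular}{ll}
$\tilde{X}$ & holonomy \\ \hline
$T_4$ & $\{1\}$ \\
$T_2\times S$ & $\SU(2)$ \\
$S_1\times S_2$ & $\SU(2)\times\SU(2)$ \\
$T_1\times Y$, with $Y$ a Calabi-Yau three-fold & $\SU(3)$ \\
a Calabi-Yau four-fold & $\SU(4)$ \\
an irreducible holomorphic symplectic four-fold & $\SP(2)$
\end{tabular}
\end{center}
In the third, fifth, and sixth classes $\tilde{X}$ is simply connected,
with $\chi(\O_{\tilde{X}})=4$, $2$, and $3$ respectively. In these classes
$h^3(\O_X)=h^1(\O_X)=0$, so the degree $d$ of $q$ satisfies
\begin{equation}\label{chi}
\chi(\O_{\tilde{X}})=d\,\chi(\O_X)=d\,\bigl(2+h^{2,0}(X)\bigr).
\end{equation}
In particular, $X=\tilde{X}$ when the holonomy is $\SU(4)$ or $\SP(2)$.

\subsection{Sections}

We will use two elementary facts.
\begin{itemize}
\item[(A)] A holomorphic map from a compact simply connected manifold to a
  complex torus is constant, because it lifts to $\C^n$.
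\item[(B)] A holomorphic map from $\P^2$ to a K\"ahler manifold, and hence
  also to a projective variety, is constant or finite. Indeed
  $b_2(\P^2)=1$, so if the pull-back of a K\"ahler class has degree zero
  on one curve then it has degree zero on every curve.
\end{itemize}

\begin{lem}\label{section}
Suppose that $\pi:X\to\P^2$ has a section, with normal bundle $N$. Then
the holonomy is $\SU(3)$, $\SU(4)$, or $\SP(2)$. In the first case
$\H^0(N)\neq 0$, and in the last case $N\cong\Omega^1_{\P^2}$. In
particular, if $N\cong\O(-1)\oplus\O(-2)$ then the holonomy is $\SU(4)$.
\end{lem}

\begin{proof}
The section lifts to an embedding $\P^2\subset\tilde{X}$ with the same
normal bundle. Every map from $\P^2$ to a torus is constant by (A). So is
every map to a K3 surface, for otherwise it would be finite by (B), and we
could pull back a non-zero holomorphic two-form to $\P^2$. This excludes
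the first three classes.

If $\tilde{X}=T_1\times Y$ then the plane lies in some $\{t\}\times Y$,
and the vector field along $T_1$ gives a non-zero section of $N$. If
$\tilde{X}$ is symplectic then the symplectic form vanishes on the plane,
and so identifies $N$ with $\Omega^1_{\P^2}$. Finally,
$\O(-1)\oplus\O(-2)$ has $\H^0=\H^1=0$, whereas
$\H^1(\Omega^1_{\P^2})\neq 0$.
\end{proof}

\section{$\tilde{X}=T_4$ or $T_2\times S$}

\begin{exm}
Let $E$ be an elliptic curve, and let $e_2,e_3\in E$ be points of order
two and three. The automorphisms
$$\alpha(u,v)=(u,v+e_3)\qquad\mbox{and}\qquad\beta(u,v)=(u+e_2,-v)$$
of $A=E\times E$ satisfy $\alpha^3=\beta^2=1$ and
$\beta\alpha\beta=\alpha^{-1}$, so they define an action of
$\mathfrak{S}_3$. It is free, since the odd elements move $u$ and
$\alpha^{\pm 1}$ move $v$. It multiplies $du\wedge dv$ by the sign
character.

Now choose a surface $Z$, with a faithful action of a subgroup
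$\Gamma\subset\mathfrak{S}_3$, in one of two ways.
\begin{enumerate}
\item Let $Z=\{(z_1,z_2,z_3)\in E^3: z_1+z_2+z_3=0\}\cong E^2$, and let
  $\Gamma=\mathfrak{S}_3$ permute the coordinates. By Abel's theorem
  $Z/\Gamma$ is a complete linear system of degree three on $E$.
\item Let $Z$ be a K3 surface which is a double plane branched along a
  smooth sextic, and let $\Gamma=\langle\beta\rangle$ exchange the sheets.
\end{enumerate}
In both cases $Z/\Gamma\cong\P^2$. Moreover, $\Gamma$ multiplies the
holomorphic two-form of $Z$ by the sign character, since each
transposition in $\Gamma$ fixes a curve pointwise.

The diagonal action on $Z\times A$ is therefore free and preserves the
holomorphic four-form. Hence $X=(Z\times A)/\Gamma$ is smooth and
projective with $K_X$ trivial, and its holonomy is $\{1\}$ or $\SU(2)$
respectively. The fibre of $X\to Z/\Gamma\cong\P^2$ over the orbit of $z$
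is the image of $\{z\}\times A$. It is always an irreducible surface, and
it is isomorphic to $A$ for generic $z$.
\end{exm}

\section{$\tilde{X}=S_1\times S_2$}

\begin{prp}\label{none}
If $\tilde{X}=S_1\times S_2$ then $X$ has no fibration by abelian surfaces
over $\P^2$.
\end{prp}

\begin{proof}
The covering group $\Gamma$ of $q$ acts diagonally on $S_1\times S_2$.
Indeed, if $\Gamma$ is non-trivial then~(\ref{chi}) gives $d=2$ and
$h^{2,0}(X)=0$, so the covering involution multiplies every holomorphic
two-form by $-1$. It therefore preserves the kernels of the two-forms
pulled back from $S_1$ and $S_2$, which are the two product foliations.

Suppose that $\pi:X\to\P^2$ is a fibration, and put $f=\pi\circ q$. Choose
a point $(x_0,y_0)$ whose image in $X$ lies on a fibre $A$ which is an
abelian surface, and define $f_1,f_2:S_1\times S_2\to\P^2$ by
$$f_1(x,y)=f(x,y_0),\qquad f_2(x,y)=f(x_0,y).$$
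Let $\omega$ and $\kappa$ be K\"ahler forms on $\P^2$ and $\tilde{X}$.
Since $b_1(S_i)=0$, the K\"unneth formula gives
$[f^*\omega]=[f_1^*\omega]+[f_2^*\omega]$. So if $F$ is an irreducible
component of a fibre of $f$, of dimension $k$, then
$$\int_Ff_1^*\omega\wedge\kappa^{k-1}+\int_Ff_2^*\omega\wedge\kappa^{k-1}=0.$$
Both integrands are non-negative, so both vanish, and $f_1$ is constant on
$F$. Thus $f_1$ takes finitely many values on each fibre of $f$. It
follows that the holomorphic map
$$\phi:X\to\Sym^d\P^2,\qquad q(z)\mapsto\sum_{\gamma\in\Gamma}[f_1(\gamma z)]$$
takes finitely many values on each fibre of $\pi$. These fibres are
connected and $\P^2$ is normal, so $\phi=\psi\circ\pi$ for some
holomorphic map $\psi:\P^2\to\Sym^d\P^2$. By (B) there are two cases.
\begin{itemize}
\item If $\psi$ is constant then $f_1$ has finite image, so $f$ is
  constant on $S_1\times\{y_0\}$.
\item If $\psi$ is finite then $f$ is constant on $\{x_0\}\times S_2$,
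  because $\psi(f(x_0,y))=\sum_{\gamma}[f(\gamma x_0,y_0)]$ does not
  depend on $y$.
\end{itemize}
In either case the finite map $q$ sends a K3 surface into $A$, which
contradicts~(A).
\end{proof}

\section{$\tilde{X}=T_1\times Y$ or a Calabi-Yau four-fold}

\begin{exm}
Let $(k_1,k_2)$ be $(0,3)$ or $(1,2)$. Choose forms $b_i$ of degree $6k_i$
on $\P^2$ whose zero divisors are smooth and transverse, taking $b_1=1$ if
$k_1=0$. Let $Y_i\to\P^2$ be the Weierstrass fibration
$$y_i^2z_i=x_i^3+b_iz_i^3$$
in the bundle of lines in $\O(2k_i)\oplus\O(3k_i)\oplus\O$. The form
$dx_i/y_i$ (with $z_i=1$) identifies its relative dualizing sheaf with the
pull-back of $\O(k_i)$, and so the section $(0:1:0)$ has normal bundle
$\O(-k_i)$. Put
$$X=Y_1\times_{\P^2}Y_2.$$
Then $\pi:X\to\P^2$ is flat and projective, its fibres are products of two
plane cubics, and the generic fibre is an abelian surface.

The map $Y_i\to\P^2$ is smooth except at the cusps $x_i=y_i=b_i=0$. Near a
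cusp $b_i$ is a local coordinate on the base, and the equation
$b_i=y_i^2-x_i^3$ shows that $Y_i$ is smooth. Hence $X$ is smooth, except
possibly at a pair of cusps. But there $(b_1,b_2)$ is a coordinate system
on the base, and the two equations exhibit $X$ as a graph over the
$(x_1,y_1,x_2,y_2)$-space. Thus $X$ is smooth, with
$$K_X\cong\pi^*\O(-3+k_1+k_2)\cong\O_X,$$
and $\pi$ has a section with normal bundle $\O(-k_1)\oplus\O(-k_2)$.

Now apply Lemma~\ref{section}. If $(k_1,k_2)=(1,2)$ then the holonomy is
$\SU(4)$. If $(k_1,k_2)=(0,3)$ then $X$ is the product of $Y_2$ and an
elliptic curve. It is not simply connected, so the holonomy is $\SU(3)$.
\end{exm}

\section{$\tilde{X}$ a holomorphic symplectic four-fold}

\begin{exm}
Let $S\to\P^1$ be an elliptic K3 surface with a section, such as the
Weierstrass surface $y^2=x^3+t^{12}+1$. By the theorem of Fujiki and
Beauville (see~\cite{beauville}), $X=\Hilb^2S$ is a projective irreducible
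holomorphic symplectic four-fold, so its holonomy is $\SP(2)$. Consider
$$\pi:\Hilb^2S\to\Sym^2S\to\Sym^2\P^1\cong\P^2.$$
The fibres of the second map are the connected surfaces $S_t\times S_{t'}$
and $\Sym^2S_t$, and each meets the diagonal in at most a curve. The first
map has fibre $\P^1$ over the diagonal and is an isomorphism elsewhere. So
every fibre of $\pi$ is connected of dimension two, and the generic fibre
is a product of elliptic curves. The section $\P^1\subset S$ induces a
section $\Hilb^2\P^1\subset X$.
\end{exm}

Theorem~\ref{main} is now proved.

\section{Fibrations by Jacobians}

Let $f:\mathcal{C}\to\P^2$ and $X$ be as in Theorem~\ref{jac}, and let $V$
be the dual of the rank two bundle $f_*\omega_{\mathcal{C}/\P^2}$. The
zero section of $X$ lies in the relative Picard scheme, so its normal
bundle is $V$. Adjunction gives $\det V\cong\O(-3)$.

Let $P\to\P^2$ be the bundle of lines in $V$, let $\xi$ be the class of
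$\O_P(1)$, and let $H$ be the pull-back of a line. The canonical pencil of
an integral Gorenstein curve of genus two has no base
points~\cite{hartshorne}, so there is a double cover $g:\mathcal{C}\to P$
with $g^*\xi=K_{\mathcal{C}/\P^2}$. Its branch divisor $D$ is smooth,
because $\mathcal{C}$ is. Since $\mathrm{Pic}\,P$ is torsion-free, $D$
determines $\mathcal{C}$, and the Hurwitz formula with
$K_{P/\P^2}=-2\xi+3H$ gives
$$D\sim 2(\xi-K_{P/\P^2})=6\xi-6H.$$

\begin{lem}\label{uniform}
The bundle $V$ is isomorphic to $\O(-1)\oplus\O(-2)$ or to
$\Omega^1_{\P^2}$.
\end{lem}

\begin{proof}
On a line $\ell$, write $V|_{\ell}=\O(m)\oplus\O(-3-m)$ with $m\geq -1$.
The first summand defines a lift $R\subset P$ of $\ell$. We have
$D\cdot R=-6m-6$, and the normal bundle $N_{R/P}$ is an extension of
$\O(1)$ by $\O(-2m-3)$.

Suppose that $m\geq 0$. Then $R\subset D$, and the smoothness of $D$ gives
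a surjection
$$N_{R/P}\to\O_P(D)|_R=\O(-6m-6).$$
But there is no non-zero map between these bundles, since $-6m-6<-2m-3<1$.
Therefore $m=-1$ on every line.

Van de Ven's theorem~\cite{vandeven} says that a rank two bundle on $\P^2$
with the same splitting type on all lines is a sum of line bundles or a
twist of $\Omega^1_{\P^2}$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{jac}]
If $V\cong\O(-1)\oplus\O(-2)$ then the holonomy is $\SU(4)$ by
Lemma~\ref{section}. In this case
$$\H^0(P,\O(D))=\H^0\bigl(\P^2,(\Sym^6V^*)(-6)\bigr)
=\bigoplus_{j=0}^6\H^0(\P^2,\O(j))$$
has dimension $84$.

If $V\cong\Omega^1_{\P^2}$ then $P$ is the incidence variety in
$\P^2\times(\P^2)^*$, and $\xi-H$ is the pull-back of a line in
$(\P^2)^*$. So $\H^0(P,\O(D))$ is the $28$-dimensional space of sextics on
$(\P^2)^*$, and $D$ is the preimage of a smooth sextic. Thus $\mathcal{C}$
is the family of preimages of lines in the K3 double plane branched along
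this sextic. By Mukai~\cite[Example~0.5]{mukai}, the compactified Jacobian
of a complete linear system of integral curves on a K3 surface has a
holomorphic symplectic form. This excludes holonomy $\SU(4)$, and since
$\H^0(V)=0$, Lemma~\ref{section} leaves only $\SP(2)$.

In both cases $X$ is simply connected by~(\ref{chi}). Consider the
elements of $\H^0(P,\O(D))$ whose double cover is smooth, has integral
fibres, and has smooth compactified Jacobian. For families of integral
locally planar curves the compactified Jacobian is flat and
projective~\cite{aik,ak}. Hence these elements form a Zariski open set
$U$, and $X$ belongs to a smooth projective family over the connected base
$U$. Every member is simply connected with $c_1=0$ and has the same
$\chi(\O)$ as $X$, so it has trivial canonical bundle and the same
holonomy.

Finally we divide $U$ by the nine-dimensional group
$\C^*\times\mathrm{SL}(3,\C)$ of rescalings and changes of coordinates on
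$\P^2$. The stabilizers are finite: a change of coordinates preserving the
branch divisor lifts to an automorphism of the four-fold, and the
four-fold has no holomorphic vector fields because $h^{3,0}=0$. There
remain $84-9=75$ and $28-9=19$ parameters respectively.
\end{proof}

\begin{rmk}
We have counted parameters as in~\cite{sawon}. In the first case the
four-dimensional group $\mathrm{Aut}(V)/\C^*$ also acts on the branch
divisors, so the $75$ parameters should not be read as independent moduli.
\end{rmk}

\end{document}
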